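\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\db}{\bar\partial}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\head}[1]{\bigbreak\noindent{\bf #1}\nopagebreak}
\newcommand{\pp}[2]{\bigbreak\noindent(#1) {\it #2}}
\newcommand{\prf}{\medbreak\noindent{\it Proof.} }
\newcommand{\rf}[1]{\smallbreak\noindent[#1] }
\begin{document}

\centerline{\bf Section Extension from a Double Point}
\centerline{\bf and Flat Bundles with Pseudoeffective Twisting}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{Abstract.} Let $L$ be a line bundle on a compact K\"ahler manifold $X$, with an arbitrary singular metric of semipositive curvature. For every $m\geq1$ we prove that an integrable section of $mK_X+L$ which extends integrably over a double point of a line of flat line bundles extends over the whole line. The loci of flat bundles defined by the number of integrable sections are finite unions of translates of abelian subvarieties. For $m\geq2$ they are unions of cosets of a single abelian subvariety, which is determined by the Chern class of $mK_X+L$. These cosets differ by torsion points when $X$ has nonnegative Kodaira dimension. We also treat higher cohomology and holomorphic families of manifolds.

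\bigbreak\centerline{\bf Table of Contents}
{\footnotesize\begin{itemize}
\item[]Introduction
\item[Part I.] Extension Problem for Adjoint Bundles
\begin{itemize}
\item[\S1] Parallel forms for a singular metric
\item[\S2] Extension from a double point and linearity in all degrees
\end{itemize}
\item[Part II.] Flatly Twisted Pluricanonical Sections
\begin{itemize}
\item[\S1] Metric from Gaussian weights on the abelian cover
\item[\S2] Abelian subvariety determined by the Chern class
\item[\S3] Torsion points
\item[\S4] Higher cohomology
\item[\S5] Holomorphic families of manifolds
\item[\S6] Examples
\end{itemize}
\item[]References
\end{itemize}}

\head{Introduction.} The behavior of the sections of $K_X$ under twisting by flat line bundles is described by the theorems of [Green-Lazarsfeld1991] and [Simpson1993]. For a projective manifold $X$, Siu [Siu2011, Theorem (II.1)] treated $mK_X$: the flat line bundles $F$ with $\dim\Gamma(X,mK_X+F)\geq q$ form a finite union of torsion translates of abelian subvarieties. His approach rests on a principle of Hensel type, namely that a section which extends over a double point of a line of flat bundles extends over the line.

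\medbreak The structure theorem is now known for $m=1$ on K\"ahler manifolds [BWang2016], for projective log canonical pairs [Shibata2016], and for K\"ahler klt pairs [JWang2021]. Most recently it was proved for K\"ahler manifolds with a normal crossing boundary with real coefficients in $[0,1]$, together with invariance under deformation [Hu-Liu2026a]. For projective $X$ and $m\geq2$ the loci are unions of cosets of the Picard variety of the base of the Iitaka fibration [Chen-Hacon2004, Hacon-Popa-Schnell2018]. The decomposition theorems of [Lombardi-Popa-Schnell2020, Jiang2021, Meng2021] give finer information for projective manifolds and klt pairs.

\medbreak The closest work on the extension principle is [Cao-Deng-Hacon-Paun2025]. There it is proved on K\"ahler manifolds for $K_X$ twisted by a Hermitian flat bundle, or by a line bundle numerically equivalent to a normal crossing divisor with coefficients in $(0,1)$. For $mK_X$ the version given there assumes that the number of sections is constant along an actual curve of flat bundles.

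\medbreak In these works the twisting is flat or is given by a divisor. Here it is any line bundle $L$ with a metric $e^{-\varphi}$ of semipositive curvature current, with no condition on the singularities. We count the sections $s$ of $mK_X+L+F$ for which $|s|^{2/m}e^{-\varphi/m}$ is integrable. For $L=0$, and for klt pairs, these are all the sections. Our main result, Theorem (II.1), gives the extension principle and the linearity of the loci for every $m\geq1$.

\medbreak For $m\geq2$ it gives more. A nonzero section extends in the direction of a harmonic $(0,1)$-form $\alpha$ if and only if $mK_X+L$ has a metric whose curvature dominates a positive multiple of $\ii\bar\alpha\wedge\alpha$. This condition does not involve the section, so all the loci are disjoint unions of cosets of one abelian subvariety. If $\kappa(X)\geq0$, the cosets differ by torsion points, and they contain torsion points exactly when $\kappa(mK_X+L)\geq0$.

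\medbreak In [Campana-Peternell-Toma2007, Remark 3.6] a structure theorem was expected for all the groups $H^p(X,mK_X+F)$. This fails in general [Lombardi-Popa-Schnell2020, Example 11.2]. We show that linearity holds in every degree once a multiplier ideal is inserted (Theorem (I.1)). When $K_X$ is pseudoeffective, $m\geq2$, and the metric has minimal singularities, the loci in every degree are again unions of cosets of one abelian subvariety (Theorem (II.4.1)).

\medbreak Two assertions of [Siu2011] need correction. The regularity claimed in its Theorem (II.1) fails for $m=1$, and its extension theorem for families, Theorem (II.2.10), fails as stated; see (II.6.1) and (II.6.2) below. Our Theorem (II.5.1) is a valid extension theorem for families. It holds for all $m$ and has the optimal order of the multiple point.

\medbreak The proof for $m=1$ combines the derivative complex of Green and Lazarsfeld with the hard Lefschetz theorem of [Demailly-Peternell-Schneider2001], in the form given by [Wu2021]. For $m\geq2$ the difficulty is to find a semipositive metric which controls the first-order term of an extension as well as the section itself. We obtain it from a Bergman kernel with a moving Gaussian weight on the abelian cover of $X$.

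\medbreak We give no new arithmetic argument: our torsion statement is deduced from [JWang2021]. We do not prove a torsion statement in positive degree. We also do not weaken the hypothesis $\kappa(X)\geq0$ to the pseudoeffectivity of $K_X$. The equivalence of these two conditions is the nonvanishing conjecture, whose proof has been announced (see [OpenAI2026, Hu-Liu2026b]) but is not used here. Log canonical boundaries are not covered, and (II.6.3) shows that the statement about cosets is false for them.

\medbreak\noindent{\it Notations.} $X$ is a connected compact K\"ahler manifold of dimension $n$ with K\"ahler form $\omega$, and $\Delta$ is the open unit disk. Line bundles are written additively. The elements of $A={\rm Pic}^0(X)$ are called flat bundles. They always carry a flat metric, which is omitted from the notation. An abelian subvariety of $A$ is a subtorus which is projective.

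\medbreak Let $V$ be the space of complex conjugates of holomorphic $1$-forms on $X$. For $\alpha\in V$ let $F_\alpha$ be the trivial smooth line bundle with the operator $\db+\alpha$. Its constant metric is flat. The map $\alpha\mapsto F_\alpha$ is the universal covering of $A$, so the tangent space $T_0B$ of a subtorus $B$ is a subspace of $V$.

\medbreak Let $s$ be a holomorphic section of a line bundle $M$. Give the pullback of $M$ to $X\times\C$ the operator $\db+t\alpha$, where $t$ is the coordinate of $\C$. An {\it extension of $s$ along $\alpha$} is a holomorphic section $s(t)$ of this bundle over $X\times\C$ with $s(0)=s$. An {\it extension over the double point} is such a section $s+ts_1$ modulo $t^2$. It is given by a smooth solution $s_1$ of $\db s_1=-\alpha s$.

\medbreak We call $\varphi$ a {\it psh weight} on a line bundle if $e^{-\varphi}$ is a singular metric whose local weights are plurisubharmonic and not identically $-\infty$. Its multiplier ideal sheaf is $\cI(\varphi)$. For a pseudoeffective line bundle $M$ put
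$$W(M)=\left\{\alpha\in V\ \middle|\ \begin{array}{l}\ii\partial\db\psi\geq\varepsilon\,\ii\bar\alpha\wedge\alpha\ \text{ for some }\varepsilon>0\\ \text{and some psh weight $\psi$ on }M\end{array}\right\}.$$
By averaging weights we see that $W(M)$ is a complex linear subspace. It depends only on $c_1(M)$, and $W(M)\subset W(M')$ if $cM'-M$ is pseudoeffective for some $c>0$.

\head{Part I. Extension Problem for Adjoint Bundles.}

\medbreak Throughout Part I, $L$ is a line bundle on $X$ with a psh weight $\varphi$, and $\cG=\cO_X(K_X+L)\otimes\cI(\varphi)$.

\pp{I.1}{Theorem.} (a) For all sufficiently small $\alpha\in V$ and all $p$, the group $H^p(X,\cG\otimes F_\alpha)$ is isomorphic to the cohomology of
$$H^{p-1}(X,\cG)\xrightarrow{\ \alpha\cup\ }H^p(X,\cG)\xrightarrow{\ \alpha\cup\ }H^{p+1}(X,\cG).$$

\noindent(b) Let $\alpha\in V$ and $s\in\Gamma(X,\cG)$. If $\alpha\cup s=0$ in $H^1(X,\cG)$, then $s$ has an extension along $\alpha$ with $s(t)\in\Gamma(X,\cG\otimes F_{t\alpha})$ for all $t\in\C$.

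\medbreak\noindent(c) For all $p$ and $q$, the set of $F\in A$ with $\dim H^p(X,\cG\otimes F)\geq q$ is a finite union of translates of subtori.

\head{\S1. Parallel forms for a singular metric.}

\pp{I.1.1}{The $L^2$ Complex.} Let $\cC^p$ be the space of $L$-valued $(n,p)$-forms $u$ such that $u$ and $\db u$ are square integrable for $\omega$ and $e^{-\varphi}$. With the graph norm it is a Hilbert space. For $\alpha\in V$ the operators $\db$ and $\alpha\wedge$ from $\cC^p$ to $\cC^{p+1}$ are bounded. By the local $L^2$ estimates for $\db$ (see [Demailly2012, Chapter 5]), the complex $(\cC^\bullet,\db)$ computes $H^\bullet(X,\cG)$. For the same reason $\cC^\bullet$ with the differential $d_\alpha=\db+\alpha\wedge$ computes $H^\bullet(X,\cG\otimes F_\alpha)$.

\medbreak Let $P^k$ be the finite-dimensional space of all $v\in\Gamma(X,\Omega^k_X\otimes L\otimes\cI(\varphi))$ which are parallel for the Chern connection. This means that locally
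$$\partial v=\partial\varphi\wedge v.$$
The equation makes sense because $\partial\varphi$ is locally integrable.

\pp{I.1.2}{Two Known Results.} The first is the hard Lefschetz theorem [Demailly-Peternell-Schneider2001], with the complement [Wu2021, Theorem 2].

\medbreak\noindent(HL) Every class in $H^p(X,\cG)$ is represented by $\omega^p\wedge v$ for some $v\in P^{n-p}$.

\medbreak\noindent The second is strong openness.

\medbreak\noindent(SO) Let $\phi,\psi$ be psh functions and $g$ a holomorphic function near a compact set. If $|g|^2e^{-\phi}$ is integrable near this set, then so is $|g|^2e^{-\phi-\delta\psi}$ for all small $\delta>0$.

\medbreak\noindent For $\psi=\phi$ this is the theorem of [Guan-Zhou2015a]. The general case follows by H\"older's inequality, because $e^{-c\psi}$ is integrable for small $c>0$.

\pp{I.1.3}{Lemma.} If $v\in P^k$ and $u\in\cC^{n-k-1}$, then $\int_X\db u\wedge\bar v\,e^{-\varphi}=0$.

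\prf Formally this is Stokes' theorem, and it is used in [Wu2021]. We give the details because $e^{-\varphi}$ is singular. By a partition of unity we may assume that $u$ has compact support in a coordinate ball on which $L$ is trivial and $\varphi<0$. Let $\theta\geq0$ be a cut-off function on the ball which equals $1$ on the support of $u$. Let $w=\partial v$, which is a closed holomorphic form.

For $0<c\leq1$ and $\varepsilon>0$ let $g(x)=(e^x+\varepsilon)^{-c}$. We write $g$ and $g'$ also for $g(\varphi)$ and $g'(\varphi)$. Since $v$ is parallel, the chain rule gives
$$\partial(gv)=(g+g')\,w,\qquad g+g'\geq(1-c)g.$$
The integral of $\partial(\theta^2gv)\wedge\bar w\wedge\omega^{n-k-1}$ is zero. Hence
$$\int\theta^2(g+g')|w|^2\leq C\int\theta\,|d\theta|\,g\,|v|\,|w|,\leqno{({\rm I}.1.3.1)}$$
with $C$ independent of $\varepsilon$.

First let $c<1$. By the Cauchy--Schwarz inequality, (I.1.3.1) bounds $\int\theta^2g|w|^2$ by a constant times $\int|d\theta|^2|v|^2e^{-\varphi}$. Letting $\varepsilon\to0$, we find that $\theta^2|w|^2e^{-c\varphi}$ is integrable. By (SO), $|d\theta|^2|v|^2e^{-(2-c)\varphi}$ is integrable for $c$ close to $1$. Therefore $\theta|d\theta||v||w|e^{-\varphi}$ is integrable.

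Now let $c=1$. Then $g\leq e^{-\varphi}$ and $g+g'=\rho_\varepsilon e^{-\varphi}$, where
$$\rho_\varepsilon=\frac{\varepsilon e^\varphi}{(e^\varphi+\varepsilon)^2}.$$
We have $0\leq\rho_\varepsilon\leq\frac14$, and $\rho_\varepsilon\to0$ almost everywhere. By (I.1.3.1), the integral $\int\theta^2\rho_\varepsilon|w|^2e^{-\varphi}$ is bounded independently of $\varepsilon$. Both $gv$ and $\partial(gv)$ are locally bounded, so we may integrate by parts to get
$$\left|\int\db u\wedge\bar v\,g\right|=\left|\int u\wedge\bar w\,\rho_\varepsilon e^{-\varphi}\right|\leq C'\left(\int\rho_\varepsilon|u|^2e^{-\varphi}\right)^{1/2}.$$
The lemma follows by dominated convergence on both sides. Q.E.D.

\pp{I.1.4}{Orthogonal Complement of the Parallel Forms.} For $u\in\cC^p$ and $v\in P^{n-p}$ put $(u,v)=\int_Xu\wedge\bar v\,e^{-\varphi}$. Let $N^p$ be the closed subspace of all $u\in\cC^p$ with $(u,v)=0$ for every $v\in P^{n-p}$. Since $(\omega^p\wedge v,v)$ is a nonzero constant times $\|v\|^2$, we have
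$$\cC^p=\left(\omega^p\wedge P^{n-p}\right)\oplus N^p.$$
The forms in the first summand are $\db$-closed.

\pp{I.1.5}{Proposition.} (i) $\db\,\cC^{p-1}\subset N^p$, and the complex $(N^\bullet,\db)$ is exact.

\noindent(ii) $\alpha\wedge N^p\subset N^{p+1}$ for every $\alpha\in V$.

\noindent(iii) If $\ii\partial\db\varphi\geq\varepsilon\,\ii\bar\alpha\wedge\alpha$ for some $\varepsilon>0$, then cup product with $\alpha$ is zero on $H^\bullet(X,\cG)$.

\prf The inclusion in (i) is Lemma (I.1.3). Let $u\in N^p$ be closed. By (HL) we can write $u=\omega^p\wedge v+\db u'$. Then $\omega^p\wedge v\in N^p$, so $v=0$. Subtracting from $u'$ its component in the first summand, we may take $u'\in N^{p-1}$. This proves (i).

For (ii), note that $\bar\alpha$ is a closed holomorphic $1$-form. So $v\in P^{n-p-1}$ implies $\bar\alpha\wedge v\in P^{n-p}$, and (ii) follows from the identity
$$(\alpha\wedge u,v)=\pm(u,\bar\alpha\wedge v).$$

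For (iii), let $v\in P^k$ with $k<n$. Applying $\db$ to $\partial v=\partial\varphi\wedge v$ gives $\partial\db\varphi\wedge v=0$. Wedge the curvature inequality with the positive form $(\sqrt{-1})^{k^2}v\wedge\bar v\wedge\omega^{n-k-1}$. The left side becomes zero and the right side becomes a positive multiple of $|\bar\alpha\wedge v|^2$. Thus $\bar\alpha\wedge v=0$. By the identity above, $\alpha\wedge\cC^p\subset N^{p+1}$, and (iii) follows from (i). Q.E.D.

\head{\S2. Extension from a double point and linearity in all degrees.}

\pp{I.2.1}{Proof of Theorem (I.1)(a).} By Proposition (I.1.5) we have $\cC^p/N^p=H^p(X,\cG)$, and there is an exact sequence of complexes
$$0\to(N^\bullet,d_\alpha)\to(\cC^\bullet,d_\alpha)\to\left(H^\bullet(X,\cG),\,\alpha\cup\right)\to0.$$
An exact complex of Hilbert spaces splits. So there are bounded maps $h:N^p\to N^{p-1}$ with $\db h+h\db=1$. The operator
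$$R_\alpha=d_\alpha h+hd_\alpha=1+\alpha h+h\alpha$$
commutes with $d_\alpha$ and is invertible for small $\alpha$. If $z\in N^p$ and $d_\alpha z=0$, then $z=d_\alpha hR_\alpha^{-1}z$. Hence $(N^\bullet,d_\alpha)$ is exact, which proves (a).

\pp{I.2.2}{Proof of Theorem (I.1)(b).} By hypothesis $\alpha s\in N^1$, and this form is $d_{t\alpha}$-closed for all $t$. For small $t$ put
$$s(t)=s-t\,hR_{t\alpha}^{-1}(\alpha s)\in\cC^0.$$
Then $d_{t\alpha}s(t)=0$, and $s(t)$ depends holomorphically on $t$. This is a holomorphic section over the product of $X$ and a small disk. In a local holomorphic frame its Taylor coefficients in $t$ belong to $\cI(\varphi)$. So it defines a germ at $0$ of the direct image on $\C$ of the pullback of $\cG$, twisted by the family $F_{t\alpha}$. This direct image is coherent and $\C$ is Stein. Hence some global section agrees with the germ modulo $t$, and that section is the required extension.

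\pp{I.2.3}{Proof of Theorem (I.1)(c).} The set $Z$ in question is analytic by Grauert's semicontinuity theorem. Let $Y$ be an irreducible component and $F\in Y$ a smooth point of $Z$. Apply (a) to $L+F$. The cohomology in (a) is unchanged when $\alpha$ is multiplied by a nonzero constant. So in the coordinate $\alpha$ the germ of $Z$ at $F$ is a cone. Being smooth, it is the germ of a linear subspace $V_0$.

The rest is as in [Green-Lazarsfeld1991]. By the identity theorem $Y-F$ contains the image of $V_0$ in $A$, and hence its closure. The closure is a real subtorus of real dimension at most $2\dim Y=2\dim V_0$. So the image of $V_0$ is closed and equals $Y-F$. Q.E.D.

\head{Part II. Flatly Twisted Pluricanonical Sections.}

\medbreak Let $L$ be a line bundle on $X$ with a psh weight $\varphi$, let $m\geq1$, and put $D=mK_X+L$. For a measurable section $u$ of $D+F$ with $F\in A$, the expression $|u|^{2/m}e^{-\varphi/m}$ is a measure on $X$. We call $u$ {\it admissible} if this measure is finite. Let $\Gamma_\varphi(F)$ be the vector space of admissible holomorphic sections of $D+F$, and let
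$$Z_q=\{F\in A\mid\dim\Gamma_\varphi(F)\geq q\}\qquad(q\geq1).$$
If $e^{-\varphi/m}$ is locally integrable, every smooth section is admissible. This is the case for $L=0$, and for $L=mE$ with the weight defined by the boundary $E$ of a klt pair.

\pp{II.1}{Theorem.} (a) Let $s\in\Gamma_\varphi(F)$ and $\alpha\in V$. Suppose that $s$ has an extension $s+ts_1$ over the double point with $s_1$ admissible. Then $s$ has an extension along $\alpha$ with $s(t)$ admissible for all $t\in\C$.

\medbreak\noindent(b) Each $Z_q$ is a finite union of translates of abelian subvarieties of $A$.

\medbreak\noindent(c) Let $m\geq2$ and $Z_1\neq\emptyset$. Then $W(D)=T_0B$ for an abelian subvariety $B$ of $A$. Each $Z_q$ is a finite union of cosets of $B$, and in particular is regular. A nonzero $s\in\Gamma_\varphi(F)$ satisfies the hypothesis of (a) if and only if $\alpha\in W(D)$.

\medbreak\noindent(d) In the situation of (c), suppose that $\kappa(X)\geq0$. More generally, suppose that there is an effective ${\mathbb Q}$-divisor $E$ such that $(X,E)$ is klt, $\kappa(K_X+E)\geq0$, and $L-mE$ is pseudoeffective. Then any two of the cosets in (c) differ by a torsion point of $A$. They contain torsion points if and only if $\kappa(D)\geq0$.

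\head{\S1. Metric from Gaussian weights on the abelian cover.}

\medbreak In this section $m\geq2$ and $Z_1\neq\emptyset$.

\pp{II.1.1}{Passage to Square Integrability.} Let $\psi$ be a psh weight on $D$ such that the measure $e^{(\psi-\varphi)/m}$ is finite. Then
$$\varphi_\psi=\frac{m-1}{m}\,\psi+\frac1m\,\varphi$$
is a psh weight on $D-K_X$. H\"older's inequality gives
$$\int_X|u|^{2/m}e^{-\varphi/m}\leq\left(\int_X|u|^2e^{-\varphi_\psi}\right)^{\frac1m}\left(\int_Xe^{(\psi-\varphi)/m}\right)^{\frac{m-1}m}.$$
So a section which is square integrable for $\varphi_\psi$ is admissible. Conversely, let $u$ be admissible with $|u|^2\leq Ce^\psi$. Then $|u|^2e^{-\varphi_\psi}\leq C'|u|^{2/m}e^{-\varphi/m}$, so $u$ is square integrable for $\varphi_\psi$.

We therefore need a weight $\psi$ which dominates both $s$ and $s_1$. The obvious candidate $\log(|s|^2+|s_1|^2)$ need not be psh, because $s_1$ is not holomorphic.

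\pp{II.1.2}{Extension Theorem with Optimal Constant.} We use the following theorem of [Cao2017] and [Zhou-Zhu2018]. Let $Y$ be a weakly pseudoconvex K\"ahler manifold and $\tau:Y\to\Delta$ a holomorphic submersion with fibers $Y_\tau$. Let $M$ be a line bundle on $Y$ with a psh weight $\phi$. Then every square integrable $u\in\Gamma(Y_0,K_{Y_0}+M)$ has an extension $U\in\Gamma(Y,K_{Y/\Delta}+M)$ with
$$\frac1\pi\int_\Delta\left(\int_{Y_\tau}|U|^2e^{-\phi}\right)d\lambda(\tau)\leq\int_{Y_0}|u|^2e^{-\phi},$$
where $\lambda$ is Lebesgue measure.

\pp{II.1.3}{Definition of the Weight.} Let $\tilde X\to X$ be the connected covering with deck group $H_1(X,{\mathbb Z})/\text{torsion}$. Integrating a basis of holomorphic $1$-forms gives a proper holomorphic map $f:\tilde X\to\C^g$. The deck group acts on $\C^g$ as a lattice of translations.

For $\alpha\in V$ there is a linear combination $\ell$ of the components of $f$ with $d\ell=\bar\alpha$. The function $e^{\ell-\bar\ell}$ is a holomorphic frame of $F_\alpha$ of norm $1$. So on $\tilde X$ every flat bundle is isometrically trivial.

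For $\sigma\in\Gamma(\tilde X,D)$ and $y\in\C^g$ put
$$\|\sigma\|_y=\int_{\tilde X}|\sigma|^{2/m}e^{-\varphi/m-|f-y|^2},$$
and define
$$\Psi(x)=\sup\left\{\log|\sigma(x)|^2\ \middle|\ \|\sigma\|_{f(x)}\leq1\right\}.$$
The center of the Gaussian moves with $x$. For this reason $\Psi$ is invariant under the deck group and is a weight on $D$ over $X$.

\pp{II.1.4}{Proposition.} (i) Let $s\in\Gamma_\varphi(F)$ and $\alpha\in V$, and let $s_1$ be an admissible smooth solution of $\db s_1=-\alpha s$. Then $|s_1|^2\leq Ce^\Psi$ for some constant $C$. Also $|s|^2\leq Ce^\Psi$ for every $s\in\Gamma_\varphi(F)$, with $C$ depending on $s$.

\noindent(ii) The measure $e^{(\Psi-\varphi)/m}$ is finite.

\noindent(iii) $\Psi$ is a psh weight.

\prf (i) Pull the sections back to $\tilde X$ and trivialize $F$. For $x\in\tilde X$ the section
$$\sigma=s_1+\left(\bar\ell-\overline{\ell(x)}\right)s$$
is holomorphic, and $\sigma(x)=s_1(x)$. The sum of $(1+|z+\gamma|^2)e^{-|z+\gamma|^2}$ over the lattice points $\gamma$ is a bounded function of $z\in\C^g$. Since $s$ and $s_1$ are admissible, it follows that $\|\sigma\|_{f(x)}$ is bounded independently of $x$. This gives the estimate for $s_1$. For $s$ we take $\sigma=s$. In particular $\Psi\not\equiv-\infty$.

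\medbreak(ii) Multiplication by the holomorphic function $\exp\left(m\,\bar y\cdot f-m|y|^2/2\right)$ carries $\|\cdot\|_y$ to $\|\cdot\|_0$. Hence
$$\Psi=\Psi_0-m|f|^2,\qquad e^{\Psi_0}=\sup\left\{|\sigma|^2\ \middle|\ \|\sigma\|_0\leq1\right\}.$$
The sections with $\|\sigma\|_0\leq1$ are locally uniformly bounded, by the sub-mean-value inequality for $|\sigma|^{2/m}$. By Montel's theorem and Fatou's lemma they form a compact family. So the supremum is attained and $e^\Psi$ is continuous.

By the strong Noetherian property, on a small ball the ideal sheaf generated by this family is generated by finitely many members $\sigma_1,\dots,\sigma_N$. By Cartan's Theorem B and the open mapping theorem, on a smaller ball every member is a combination of the $\sigma_j$ with uniformly bounded coefficients. There we have $e^{\Psi/m}\leq C\sum_j|\sigma_j|^{2/m}$. This proves (ii).

\medbreak(iii) We use the $L^{2/m}$ technique of [Berndtsson-Paun2010], and the method of [Guan-Zhou2015b] for deriving plurisubharmonicity from the optimal constant. Let $x(\tau)$ be a holomorphic map from a neighborhood of $\bar\Delta$ into a chart of $\tilde X$ on which $D$ is trivial. Put $y(\tau)=f(x(\tau))$. Since $\Psi$ is upper semicontinuous, it suffices to show that $\Psi(x(0))$ is at most the mean of $\Psi(x(\tau))$ over $\Delta$. We may assume $\Psi(x(0))>-\infty$. Let $\sigma$ attain the supremum at $x(0)$.

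For $R>0$ the K\"ahler manifold $Y=\{|f|<R\}\times\Delta$ is weakly pseudoconvex, and $\chi=\varphi/m+|f-y(\tau)|^2$ is psh on it. Among the holomorphic sections $U$ of $D$ over $Y$ which equal $\sigma$ at $\tau=0$, choose one which minimizes
$$I(U)=\frac1\pi\int_Y|U|^{2/m}e^{-\chi}\,d\lambda(\tau).$$
The extension which is constant in $\tau$ has finite $I$, so a minimizer exists by Montel's theorem and Fatou's lemma.

Apply (II.1.2) to $\sigma$ and the psh weight $\frac{m-1}m\log|U|^2+\chi$ on $D-K_X$. The integral over $Y_0$ is at most $\|\sigma\|_{y(0)}\leq1$. So we get an extension $U'$ with
$$\frac1\pi\int_Y|U'|^2\,|U|^{-2(m-1)/m}e^{-\chi}\,d\lambda(\tau)\leq1.$$
By H\"older's inequality $I(U')\leq I(U)^{(m-1)/m}$. Minimality now forces $I(U)\leq1$.

Let $R\to\infty$ and pass to a convergent subsequence. We obtain a holomorphic family $U_\tau\in\Gamma(\tilde X,D)$ with $U_0=\sigma$ such that the mean of $\|U_\tau\|_{y(\tau)}$ over $\Delta$ is at most $1$. By the definition of $\Psi$, for almost all $\tau$,
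$$\log|U_\tau(x(\tau))|^2\leq\Psi(x(\tau))+m\log\|U_\tau\|_{y(\tau)}.$$
The left side is subharmonic in $\tau$ and equals $\Psi(x(0))$ at $\tau=0$. The mean of the last term is at most $0$ by Jensen's inequality. Taking means over $\Delta$ proves (iii). Q.E.D.

\pp{II.1.5}{Conclusion.} Put $\cG=\cO_X(D)\otimes\cI(\varphi_\Psi)$. Theorem (I.1) applies to this sheaf, with $D-K_X$ in place of $L$. By (II.1.1) and Proposition (II.1.4),
$$\Gamma_\varphi(F)=\Gamma(X,\cG\otimes F)\quad\text{for all }F\in A.$$
Moreover, if $\db s_1=-\alpha s$ has an admissible smooth solution, that solution is square integrable for $\varphi_\Psi$. Thus $\alpha\cup s=0$ in $H^1(X,\cG\otimes F)$. For $m=1$ both statements hold by definition with $\cG=\cO_X(D)\otimes\cI(\varphi)$.

\head{\S2. Abelian subvariety determined by the Chern class.}

\pp{II.2.1}{Lemma.} Let $M$ be a line bundle on $X$, and let $B$ be a subtorus of $A$ such that $\Gamma(X,M+F)\neq0$ for all $F\in B$. Then $B$ is an abelian variety and $T_0B\subset W(M)$.

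\prf Let $\alpha_1,\dots,\alpha_d$ be a basis of $T_0B$, with corresponding coordinates $t_j$. The Poincar\'e bundle ${\mathcal P}$ on $X\times B$ is the descent of the bundle with operator $\db+\sum t_j\alpha_j$. The constant metric descends too, and its curvature form is
$$\Xi=\ii\sum_j\left(dt_j\wedge\alpha_j+\bar\alpha_j\wedge d\bar t_j\right).$$

The direct image of $M+{\mathcal P}$ on $B$ is torsion-free and has positive rank. Evaluation at a point of $X$ maps it to a line bundle on $B$. By taking kernels of successive evaluations at suitable points we obtain a subsheaf of rank one. Its dual is a line bundle $H$ on $B$. By Hartogs' theorem the inclusion of this subsheaf gives a nonzero section of $M+{\mathcal P}+H$ on $X\times B$.

Give $M$ a smooth metric with curvature $\theta$, and give $H$ a metric with translation invariant curvature $\beta$. If $u$ is the logarithm of the squared norm of the section, then
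$$\theta+\Xi+\beta+\ii\partial\db u\geq0.$$
Average this inequality over the translations of $B$. The three smooth forms are unchanged, and $u$ is replaced by a function $u_0$ on $X$. The current $\Theta=\theta+\ii\partial\db u_0$ is the curvature of a weight on $M$. For every smooth local vector field $\xi$ of type $(1,0)$ on $X$ and all smooth functions $c_j$ on $X$, we have
$$\Theta(\xi,\bar\xi)+2\,{\rm Re}\sum_jc_j\alpha_j(\bar\xi)+\beta(c,\bar c)\geq0.$$

Suppose that $\beta(c,\bar c)\leq0$ for a constant vector $c$. Replacing $c$ by its complex multiples shows that $\sum c_j\alpha_j=0$, so $c=0$. Thus $H$ is positive and $B$ is projective. Now choose the basis to be orthonormal for $\beta$, and take $c_j=-\bar\alpha_j(\xi)$. We get $\Theta\geq\ii\sum_j\bar\alpha_j\wedge\alpha_j$. Q.E.D.

\pp{II.2.2}{Proof of Theorem (II.1)(a) and (b).} We may assume $Z_1\neq\emptyset$. By (II.1.5), part (a) follows from Theorem (I.1)(b) applied to $\cG\otimes F$. By Theorem (I.1)(c), each component of $Z_q$ has the form $F+B'$ with $B'$ a subtorus. Lemma (II.2.1), applied to $D+F$, shows that $B'$ is an abelian variety and that
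$$T_0B'\subset W(D).\leqno{({\rm II}.2.2.1)}$$

\pp{II.2.3}{Lemma.} Let $m\geq2$, $\alpha\in W(D)$, and $s\in\Gamma_\varphi(F)$. Then $\db s_1=-\alpha s$ has an admissible smooth solution.

\prf We may assume $s\neq0$. Let $\psi_\alpha$ be a psh weight on $D$ whose curvature dominates a positive multiple of $\ii\bar\alpha\wedge\alpha$. For small $\delta>0$ put
$$\psi=(1-\delta)\log|s|^2+\delta\psi_\alpha,\qquad\phi=\frac{m-1}m\log|s|^2+\frac1m\varphi.$$
Admissibility of $s$ says that $|s|^2e^{-\phi}$ is integrable. Locally $\psi_\alpha$ and $\log|s|^2$ are bounded above, so
$$e^{(\psi-\varphi)/m}\leq C|s|^2e^{-\phi-\frac\delta m\log|s|^2},\qquad|s|^2e^{-\varphi_\psi}\leq C|s|^2e^{-\phi-\frac{m-1}m\delta\psi_\alpha}.$$
By (SO) both are integrable when $\delta$ is small.

Because $m\geq2$, the curvature of $\varphi_\psi$ dominates a positive multiple of $\ii\bar\alpha\wedge\alpha$. By Proposition (I.1.5)(iii), the equation $\db s_1=-\alpha s$ has a solution which is square integrable for $\varphi_\psi$. It is smooth by ellipticity and admissible by (II.1.1). Q.E.D.

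\pp{II.2.4}{Proof of Theorem (II.1)(c).} By Lemma (II.2.3) and (II.1.5), cup product with any $\alpha\in W(D)$ vanishes on $\Gamma(X,\cG\otimes F)$ for every $F$. By Theorem (I.1)(a), the function $\alpha\mapsto\dim\Gamma_\varphi(F+F_\alpha)$ is locally constant on $W(D)$, and hence constant.

Let $F+B'$ be a component of $Z_q$. The translate by $F$ of the image of $W(D)$ lies in $Z_q$, and hence in one component of $Z_q$. It contains $F+B'$ by (II.2.2.1), so it equals $F+B'$. Thus $T_0B'=W(D)$, and $B=B'$ is the same for all components and all $q$.

If $s\neq0$ satisfies the hypothesis of (a), then $F+F_{t\alpha}\in Z_1$ for small $t$. Hence $\alpha\in T_0B=W(D)$. The converse is Lemma (II.2.3). Q.E.D.

\head{\S3. Torsion points.}

\pp{II.3.1}{The Case of klt Pairs.} We use [JWang2021, Theorem D]. It says that if $(X,E')$ is a klt pair with $E'$ an effective ${\mathbb Q}$-divisor and $NE'$ integral, then the set of $F\in A$ with $\Gamma(X,N(K_X+E')+F)\neq0$ is a finite union of torsion translates of subtori. As in [Campana-Koziarz-Paun2012], we apply such a theorem to a pair made from a given section.

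\pp{II.3.2}{Proof of Theorem (II.1)(d).} Let $F\in Z_1$. Let $k\geq1$ and $F'\in A$ be such that $kD+F'$ has a nonzero section, with divisor $G$. We claim that $kF-F'$ is the sum of a torsion point and a point of $B$.

Choose $N$ so large and divisible that $NE$ is integral, $N(K_X+E)$ has a nonzero section, and $(X,E+G/N)$ is klt. Put $M=N(K_X+E)+G$. The line bundle
$$M+kF-F'=N(K_X+E)+k(D+F)$$
has a nonzero section. By (II.3.1), $kF-F'$ lies in a torsion translate of a subtorus $B'$ along which the twists of $M$ have nonzero sections. Lemma (II.2.1) gives $T_0B'\subset W(M)$. The class
$$\left(k+\frac Nm\right)D-M\equiv\frac Nm(L-mE)$$
is pseudoeffective, so $W(M)\subset W(D)$. Hence $B'\subset B$, which proves the claim.

Taking $k=1$ and $F'\in Z_1$ shows that any two cosets differ by a torsion point. If $\kappa(D)\geq0$, we can take $F'=0$ for some $k$. Then a positive multiple of $F$ lies in $B$. Since $B$ is divisible, $F+B$ contains a torsion point. Conversely, a torsion point of $Z_1$ gives a nonzero section of a multiple of $D$. Q.E.D.

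\head{\S4. Higher cohomology.}

\medbreak A psh weight $\varphi_{\min}$ has minimal singularities if every psh weight on the same line bundle is at most $\varphi_{\min}$ plus a constant. Every pseudoeffective line bundle has such a weight.

\pp{II.4.1}{Theorem.} Suppose that $K_X$ and $L$ are pseudoeffective and $m\geq2$. Let $D=mK_X+L$, and let $\varphi_{\min}$ be a weight with minimal singularities on $L'=D-K_X$. If $q\geq1$ and the set
$$\left\{F\in A\ \middle|\ \dim H^p\left(X,\cO_X(D+F)\otimes\cI(\varphi_{\min})\right)\geq q\right\}$$
is nonempty, then $W(D)=T_0B$ for an abelian subvariety $B$, and the set is a finite union of cosets of $B$.

\medbreak For $L=0$ and $p=0$ the multiplier ideal imposes no condition, because every section $s$ of $mK_X+F$ satisfies $|s|^2e^{-\varphi_{\min}}\leq C|s|^{2/m}$.

The proof uses the following theorem. If $K_X$ is pseudoeffective, then every torsion-free coherent quotient of a tensor power of $\Omega^1_X$ has pseudoeffective determinant. For projective $X$ this is in [Campana-Paun2019]. For K\"ahler $X$ it is Theorem 1.4 of the preprint [Cao-Paun2025], which builds on [Ou2025]. Its application to subsheaves generated by twisted forms follows an idea of [Lazic-Peternell2018].

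\prf Let $\alpha\in W(D)$. Since $2L'-D=(m-2)K_X+L$ is pseudoeffective, $L'$ has a psh weight $\psi$ whose curvature dominates a positive multiple of $\ii\bar\alpha\wedge\alpha$. For small $\delta>0$ the weight $(1-\delta)\varphi_{\min}+\delta\psi$ has the same multiplier ideal as $\varphi_{\min}$. One inclusion comes from minimality, and the other from (SO) applied to local generators.

By Proposition (I.1.5)(iii), cup product with $\alpha$ is therefore zero on all the groups in the theorem. By Theorem (I.1)(a), their dimensions are invariant under translation by the image of $W(D)$.

Let $F_0+B'$ be a component of the set, as given by Theorem (I.1)(c). As in (II.2.4), it remains to show that $B'$ is an abelian variety with $T_0B'\subset W(D)$. Put ${\mathcal V}=\Omega_X^{n-p}\otimes L'$. By (HL), ${\mathcal V}\otimes F$ has a nonzero section for every $F\in F_0+B'$.

Choose sections $v_j\in\Gamma(X,{\mathcal V}\otimes F_j)$ for $1\leq j\leq r$, with $F_j\in F_0+B'$, which are generically linearly independent, with $r$ maximal. Let ${\mathcal S}\subset{\mathcal V}$ be the saturated subsheaf of rank $r$ which they span. Let $v$ be a nonzero section of ${\mathcal V}\otimes F$ with $F\in F_0+B'$. By maximality $v$ takes values in ${\mathcal S}\otimes F$. So it can replace some $v_i$ without destroying independence. Taking the wedge product, we get
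$$\Gamma\Big(X,\ \det{\mathcal S}+F+\sum_{j\neq i}F_j\Big)\neq0.$$
For each $i$ this is a closed analytic condition on $F$. Since $F_0+B'$ is irreducible, one $i$ works for all $F$. By Lemma (II.2.1), $B'$ is an abelian variety and $T_0B'\subset W(\det{\mathcal S})$.

The sheaf ${\mathcal Q}=({\mathcal V}/{\mathcal S})\otimes(L')^{-1}$ is a torsion-free quotient of $\Omega_X^{n-p}$, so $\det{\mathcal Q}$ is pseudoeffective. Write $\det\Omega_X^{n-p}=cK_X$ with $c\geq0$. Then $\det{\mathcal S}=cK_X+rL'-\det{\mathcal Q}$, and therefore
$$(c+r)D-\det{\mathcal S}=cL'+rK_X+\det{\mathcal Q}$$
is pseudoeffective. Hence $W(\det{\mathcal S})\subset W(D)$. Q.E.D.

\head{\S5. Holomorphic families of manifolds.}

\medbreak Let $\pi:\cX\to\Delta$ be a proper holomorphic submersion with connected fibers $X_t$. Assume that $\pi$ is projective, or that $\cX$ is K\"ahler and $m=1$. Let $\cL$ be a line bundle on $\cX$ with a psh weight $\varphi$ such that $e^{-\varphi}$ is locally integrable on $X_0$. Then every section of $mK_{X_0}+\cL$ extends to a section of $mK_\cX+\cL$ over $\cX$. This is [Paun2007, Theorem 1] in the projective case and (II.1.2) in the K\"ahler case.

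Let $\eta$ be a closed holomorphic $1$-form on $\cX$. Let $\nu(t)$ be a holomorphic function on $\Delta$ with a zero of order $k\geq1$ at $0$. Let ${\mathcal F}$ be the line bundle on $\cX$ with operator $\db+\nu(t)\bar\eta$. The curvature of $\cL+{\mathcal F}$ is semipositive along the fibers and locally bounded below, but in general it is not semipositive on $\cX$.

\pp{II.5.1}{Theorem.} If $s\in\Gamma(X_0,mK_{X_0}+\cL)$ extends modulo $t^{k+1}$ as a section of $mK_\cX+\cL+{\mathcal F}$, then it extends over $\cX$. In particular, for $k=1$ extension over the double point suffices.

\prf For $\tau\in\C$ let ${\mathcal F}_\tau$ be the bundle on $\cX$ with operator $\db+\tau\bar\eta$. Consider the family of bundles $mK_{X_t}+\cL+{\mathcal F}_\tau$ over $\Delta\times\C$. By Grauert's theorem (see [Banica-Stanasila1976, Chapter III]), on a small bidisk about the origin there is a holomorphic matrix $M(t,\tau)$ with $M(0,0)=0$ whose kernel computes the sections of this family after every base change.

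For fixed $\tau$ the bundle ${\mathcal F}_\tau$ is Hermitian flat on $\cX$. So the extension theorem recalled above applies to $\cL+{\mathcal F}_\tau$. It gives
$${\rm rank}\,M(t,\tau)\leq{\rm rank}\,M(0,\tau)\leqno{({\rm II}.5.1.1)}$$
for $t$ near $0$, and hence for all $t$ by the identity theorem for minors. In particular $M(t,0)=0$, so $M=\tau M_1$ with $M_1$ holomorphic. Let $r$ be the rank of $M_1(0,0)$.

A vector in the kernel of $M_1(0,0)$ represents a section on $X_0$ which extends over the double point in the direction $\bar\eta|_{X_0}$. Every smooth section on $X_0$ is admissible. So by Theorem (II.1)(a) this vector extends to a holomorphic family of vectors in the kernels of $M(0,\tau)$. Thus ${\rm rank}\,M_1(0,\tau)\leq r$ for small $\tau\neq0$. By (II.5.1.1) and continuity, ${\rm rank}\,M_1\leq r$ near the origin. Hence the rank is constant there, and the kernel of $M_1$ is a subbundle.

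The given extension of $s$ is a vector $x(t)$ with
$$\nu(t)\,M_1(t,\nu(t))\,x(t)\equiv0\pmod{t^{k+1}}.$$
So $M_1(0,0)x(0)=0$, and $x(0)$ extends to a local section of the kernel of $M_1$. Restricting to $\tau=\nu(t)$, we obtain an extension of $s$ near $X_0$. As in (I.2.2), there is then an extension over all of $\cX$. Q.E.D.

\head{\S6. Examples.}

\medbreak Below, $T$ is an elliptic curve with flat coordinate $z$, and projective bundles parametrize quotients.

\pp{II.6.1}{Order of the Multiple Point.} On $T\times\Delta$ take the bundle with operator $\db+\varepsilon t^kd\bar z$ and its constant metric. The metric is smooth and is flat on each fiber. The section $1$ of the central fiber extends modulo $t^k$. It extends to no neighborhood of that fiber, because the bundle has no nonzero section on the fibers over small $t\neq0$.

So the exponent $k+1$ in Theorem (II.5.1) is optimal. For $k\geq4$ the example satisfies the hypotheses of [Siu2011, Theorem (II.2.10)] but not its conclusion. For each $k$ the curvature is arbitrarily small when $\varepsilon$ is small. Hence the order of extension needed cannot be bounded by the size of the negative part of the curvature alone, as was asked in [Siu2011, (II.2.9.2)].

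\pp{II.6.2}{Regularity Fails for $m=1$.} Let $X=C_1\times C_2$ with curves of genus $2$, and let $L=0$. Then $\dim\Gamma(X,K_X+F_1\boxtimes F_2)$ is the product of two factors, the $i$-th being $2$ if $F_i$ is trivial and $1$ otherwise. So $Z_2$ is the union of two abelian surfaces meeting at the origin, and it is not regular.

\pp{II.6.3}{Ruled Surfaces.} Let $F_0$ be a flat bundle of infinite order on $T$. Let $X={\mathbb P}(\cO_T\oplus F_0)$ and $L=\cO(2m+1)$, with the smooth semipositive metric induced by the flat metrics. Then $D=\cO(1)+mF_0$, and $Z_1$ consists of the two points $-mF_0$ and $-(m+1)F_0$. Their difference is not torsion, so the hypothesis in Theorem (II.1)(d) cannot be omitted.

Next let $X={\mathbb P}(\cO_T\oplus H)$ with $\deg H=1$. Let $E$ be the sum of the two disjoint sections, so that $(X,E)$ is log canonical and $K_X+E=0$. The bundle $\cO(1)$ is semiample. The space $\Gamma(X,m(K_X+E)+\cO(1)+F)$ has dimension $2$ for $F=0$ and dimension $1$ otherwise. So Theorem (II.1)(c) has no log canonical analogue.

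\pp{II.6.4}{Admissibility Cannot Be Dropped for Nef Bundles.} Let $\cE$ be the nonsplit extension of $\cO_T$ by $\cO_T$. Let $X={\mathbb P}(\cE)$ and $L=\cO(2m+1)$, which is nef. Then $D=\cO(1)$. The map $H^1(T,\cO_T)\to H^1(T,\cE)$ is zero, so the nonzero section of $D$ extends over the double point. But $\Gamma(X,D+F)=0$ for $F\neq0$. Thus Theorem (II.1)(a) fails without admissibility, for every $m$.

\medbreak Linearity can fail as well. Let $S$ be a simple abelian surface and $M$ twice a principal polarization. For $F\in{\rm Pic}^0(S)$ consider the multiplication map
$$\mu_F:\Gamma(S,M)\otimes\Gamma(S,M+F)\to\Gamma(S,2M+F)$$
between spaces of dimension $16$. It is bijective for general $F$, by the addition formula for theta functions (see [Kempf1988]). For $F=0$ it kills the alternating tensors. So it degenerates exactly along a nonempty curve $\Sigma$ in ${\rm Pic}^0(S)$.

On $T\times S$ form the extension
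$$0\to M\to\cE\to\Gamma(S,M)\otimes\cO\to0$$
whose class is a generator of $H^1(T,\cO_T)$ tensored with the identity of $\Gamma(S,M)$. The bundle $\cE$ is nef, has rank $5$, and has determinant $M$. Let $X={\mathbb P}(\cE)$ and $L=\cO(6)$. Then $L$ is nef and
$$\Gamma(X,K_X+L+F)=\Gamma(T\times S,\cE\otimes M\otimes F).$$
This space is zero unless $F$ comes from $S$. In that case the connecting homomorphism is $\mu_F$, so the dimension is $16+\dim{\rm Ker}\,\mu_F$. The locus where the dimension is at least $17$ is therefore $\Sigma$. A curve in a simple abelian surface is not a finite union of translates of subtori.

\head{References}

{\small
\rf{Banica-Stanasila1976} C. B\u anic\u a and O. St\u an\u a\c sil\u a, {\it Algebraic Methods in the Global Theory of Complex Spaces}. Wiley, 1976.

\rf{Berndtsson-Paun2010} B. Berndtsson and M. P\u aun, Bergman kernels and subadjunction. arXiv:1002.4145.

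\rf{Campana-Koziarz-Paun2012} F. Campana, V. Koziarz, and M. P\u aun, Numerical character of the effectivity of adjoint line bundles. {\it Ann. Inst. Fourier} {\bf62} (2012), 107--119.

\rf{Campana-Paun2019} F. Campana and M. P\u aun, Foliations with positive slopes and birational stability of orbifold cotangent bundles. {\it Publ. Math. IH\'ES} {\bf129} (2019), 1--49.

\rf{Campana-Peternell-Toma2007} F. Campana, T. Peternell, and M. Toma, Geometric stability of the cotangent bundle and the universal cover of a projective manifold. arXiv:math/0405093.

\rf{Cao2017} J. Cao, Ohsawa--Takegoshi extension theorem for compact K\"ahler manifolds and applications. {\it Complex and Symplectic Geometry}, Springer INdAM Ser. {\bf21} (2017), 19--38.

\rf{Cao-Deng-Hacon-Paun2025} J. Cao, Y. Deng, C. D. Hacon, and M. P\u aun, Hodge theory for local systems and cohomological support loci. arXiv:2511.06773.

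\rf{Cao-Paun2025} J. Cao and M. P\u aun, Remarks on relative canonical bundles and algebraicity criteria for foliations in K\"ahler context. arXiv:2502.02183.

\rf{Chen-Hacon2004} J. A. Chen and C. D. Hacon, On the irregularity of the image of the Iitaka fibration. {\it Comm. Algebra} {\bf32} (2004), 203--215.

\rf{Demailly2012} J.-P. Demailly, {\it Analytic Methods in Algebraic Geometry}. International Press, 2012.

\rf{Demailly-Peternell-Schneider2001} J.-P. Demailly, T. Peternell, and M. Schneider, Pseudo-effective line bundles on compact K\"ahler manifolds. {\it Internat. J. Math.} {\bf12} (2001), 689--741.

\rf{Green-Lazarsfeld1991} M. Green and R. Lazarsfeld, Higher obstructions to deforming cohomology groups of line bundles. {\it J. Amer. Math. Soc.} {\bf4} (1991), 87--103.

\rf{Guan-Zhou2015a} Q. Guan and X. Zhou, A proof of Demailly's strong openness conjecture. {\it Ann. of Math.} {\bf182} (2015), 605--616.

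\rf{Guan-Zhou2015b} Q. Guan and X. Zhou, A solution of an $L^2$ extension problem with an optimal estimate and applications. {\it Ann. of Math.} {\bf181} (2015), 1139--1208.

\rf{Hacon-Popa-Schnell2018} C. D. Hacon, M. Popa, and C. Schnell, Algebraic fiber spaces over abelian varieties: around a recent theorem by Cao and P\u aun. {\it Contemp. Math.} {\bf712} (2018), 143--195.

\rf{Hu-Liu2026a} Z. Hu and K. Liu, Invariance of log pluricanonical jump loci in families of compact K\"ahler manifolds. arXiv:2612.02420.

\rf{Hu-Liu2026b} Z. Hu and K. Liu, Good minimal models and termination with scaling for compact K\"ahler pairs. arXiv:2611.41013.

\rf{Jiang2021} Z. Jiang, M-regular decompositions for pushforwards of pluricanonical bundles of pairs to abelian varieties. arXiv:2006.02393.

\rf{Kempf1988} G. Kempf, Multiplication over abelian varieties. {\it Amer. J. Math.} {\bf110} (1988), 765--773.

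\rf{Lazic-Peternell2018} V. Lazi\'c and T. Peternell, Abundance for varieties with many differential forms. {\it \'Epijournal G\'eom. Alg\'ebrique} {\bf2} (2018).

\rf{Lombardi-Popa-Schnell2020} L. Lombardi, M. Popa, and C. Schnell, Pushforwards of pluricanonical bundles under morphisms to abelian varieties. {\it J. Eur. Math. Soc.} {\bf22} (2020); arXiv:1705.01975.

\rf{Meng2021} F. Meng, Pushforwards of klt pairs under morphisms to abelian varieties. arXiv:2005.13761.

\rf{OpenAI2026} OpenAI, Log abundance in characteristic zero. Preprint, 2026, github.com/openai/math.

\rf{Ou2025} W. Ou, A characterization of uniruled compact K\"ahler manifolds. arXiv:2501.18088.

\rf{Paun2007} M. P\u aun, Siu's invariance of plurigenera: a one-tower proof. {\it J. Differential Geom.} {\bf76} (2007), 485--493.

\rf{Shibata2016} T. Shibata, On generic vanishing for pluricanonical bundles. {\it Michigan Math. J.} {\bf65} (2016), 873--888.

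\rf{Simpson1993} C. Simpson, Subspaces of moduli spaces of rank one local systems. {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf26} (1993), 361--401.

\rf{Siu2011} Y.-T. Siu, Section extension from hyperbolic geometry of punctured disk and holomorphic family of flat bundles. arXiv:1104.2563.

\rf{BWang2016} B. Wang, Torsion points on the cohomology jump loci of compact K\"ahler manifolds. {\it Math. Res. Lett.} {\bf23} (2016), 545--563.

\rf{JWang2021} J. Wang, On the Iitaka conjecture $C_{n,m}$ for K\"ahler fibre spaces. {\it Ann. Fac. Sci. Toulouse Math.} {\bf30} (2021), 813--897.

\rf{Wu2021} X. Wu, On the hard Lefschetz theorem for pseudoeffective line bundles. {\it Internat. J. Math.} {\bf32} (2021); arXiv:1911.13253.

\rf{Zhou-Zhu2018} X. Zhou and L. Zhu, An optimal $L^2$ extension theorem on weakly pseudoconvex K\"ahler manifolds. {\it J. Differential Geom.} {\bf110} (2018), 135--186.
}

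\end{document}
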